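\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lto}{\rightsquigarrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\title[Two-phase models with arbitrary recruitment]{Essential type and time asymptotics of size-structured two-phase population models with arbitrary recruitment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an exact formula for the essential type of the $L^1$ semigroup of a size-structured two-phase population model. The recruitment operator may be any bounded positive operator, the maximal size may be infinite, and neither compactness nor irreducibility is assumed. We deduce necessary and sufficient conditions for a spectral gap and for asynchronous exponential growth. We also compute the order of the spectral bound as a pole of the resolvent, which answers a question of Mokhtar-Kharroubi and Richard. For a finite maximal size, we determine exactly when the rescaled semigroup converges in operator norm, only strongly, or not at all. The general theorems also cover unbounded rates in weighted spaces.
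\end{abstract}

\maketitle

\section{Introduction}

A structured population grows asynchronously when its normalized distribution forgets the initial one. For cells that alternate between proliferation and quiescence, this property was studied by Gyllenberg and Webb \cite{GW}. Farkas and Hinow \cite{FH} later proposed the model
\begin{equation}\label{Eq:Model}
\left\{
\begin{array}{rcl}
\partial_t u_1+\partial_s(\gamma_1u_1)&=&-(\mu+c_1)u_1+c_2u_2+Ku_1,\\
\partial_t u_2+\partial_s(\gamma_2u_2)&=&c_1u_1-c_2u_2,
\end{array}
\right.
\end{equation}
for sizes $s\in(0,m)$, with no inflow at $s=0$. Here $u_1$ and $u_2$ are the densities of active and resting individuals, $\gamma_1,\gamma_2$ are their growth rates, $\mu$ is the mortality, $c_1,c_2$ are the transition rates and $K$ is the recruitment operator. Let $\{T(t)\}_{t\ge0}$ be the associated $L^1$ semigroup and $\A$ its generator. The semigroup has a \emph{spectral gap} if its essential type $\omega_{\ess}(\A)$ is less than the spectral bound $s(\A)$.

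The closest work to ours is that of Mokhtar-Kharroubi and Richard \cite{MR}. They assume that $Ku=\int_0^m\beta(\cdot,y)u(y)dy$ is \emph{weakly compact}. For $m<\infty$, they show that there is a spectral gap if and only if
\begin{equation}\label{Eq:MR}
\int_0^\varepsilon\int_\varepsilon^m\beta(s,y)\,dy\,ds>0\quad\text{for some }\varepsilon\in(0,m).
\end{equation}
For $m=\infty$ their criterion is $s(\B)<s(\A)$, where $\B$ is the generator without recruitment. They deduce asynchronous exponential growth for irreducible semigroups, and they ask whether $s(\A)$ can be semi-simple otherwise. Their hypothesis excludes many integral kernels and all singular ones, in particular mitosis.

Singular kernels do behave differently. In the one-phase model of equal mitosis, oscillations persist if $\gamma(2s)=2\gamma(s)$; see Diekmann, Heijmans and Thieme \cite{DHT} and Gabriel and Martin \cite{GM}. Convergence for mitosis with several growth rates was obtained by Bai and Cui \cite{BC} and by Rat and Tournus \cite{RT}. For one-phase growth-fragmentation equations, sufficient conditions for exponential convergence are given in \cite{BG,BW,CGY} and, under general Lyapunov and Doeblin conditions, by Villemonais and Watson \cite{VW}. D\"ull, Farkas, Gwiazda and Marciniak-Czochra \cite{DFGM} recently gave sufficient conditions for a one-phase model with measure-valued recruitment, in the flat norm. These results either concern particular kernels or give sufficient conditions only.

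Our aim is to obtain exact results for \emph{every} positive recruitment operator. Three notions are needed; precise definitions are in Section \ref{Sec:General}.

(i) A \emph{jump} is a birth or a change of phase. Its \emph{lag} is the amount by which it sets back the clock $\int^s dr/\gamma_i(r)$. A set $\Gamma$ of jumps is \emph{thin} if all convolution powers of its distribution of lags are singular. We write $\A^\Gamma$ for the generator which keeps all the loss terms of \eqref{Eq:Model} but only the gains due to jumps in $\Gamma$.

(ii) The \emph{spectral bound at infinity} $s_\infty$ is, for bounded rates, the limit as $R\to\infty$ of the spectral bound of the model restricted to sizes above $R$. It is then $-\infty$ if $m<\infty$.

(iii) The \emph{blocks} are the communicating classes of the model, and can be read off from $K,c_1,c_2$. A block is \emph{dominant} if the model restricted to it has spectral bound $s(\A)$.

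Our results are the following.

1. The essential type is always given by
\[
\omega_{\ess}(\A)=\max\Big\{s_\infty,\ \sup_{\Gamma\text{ thin}}s(\A^\Gamma)\Big\}
\]
(see Theorem \ref{Thm:Ess}). For every integral operator $K$ it equals $s_\infty$ (see Corollary \ref{Cor:Integral}).

2. There is a spectral gap \emph{if and only if} $s_\infty<s(\A)$ and no dominant block has a thin set of jumps. Asynchronous exponential growth holds \emph{if and only if}, in addition, the dominant block is unique (see Theorem \ref{Thm:Gap}).

3. If $s_\infty<s(\A)$, then $s(\A)$ is a geometrically simple eigenvalue, and its order as a pole of the resolvent equals the number of dominant blocks (see Theorem \ref{Thm:Pole}). Every order occurs for reducible models with $K$ of finite rank (see Remark \ref{Rem:Pole}). This answers the question of \cite{MR}.

4. If $s_\infty<s(\A)$, we also characterize the strong convergence of $e^{-s(\A)t}T(t)$, which can hold without a spectral gap (see Theorem \ref{Thm:Strong}). We do not treat strong convergence in the critical case $s_\infty=s(\A)$.

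5. For $m<\infty$, the criterion \eqref{Eq:MR} holds for all bounded integral operators, so weak compactness is superfluous. It fails for general kernels. However, an irreducible model in which individuals change speed when they change phase has asynchronous exponential growth whatever $K$ is (see Theorem \ref{Thm:Bounded}).

6. For $m=\infty$, the criterion $s(\B)<s(\A)$ fails even for integral operators once weak compactness is dropped. The correct threshold is $s_\infty$ (see Theorem \ref{Thm:Unbounded} and Remark \ref{Rem:Translation}).

The method is to observe individuals only when they grow through one of finitely many sizes. This reduces \eqref{Eq:Model} to a finite system of renewal equations, which we study in the algebra of measures on $\R$ modulo $L^1(\R)$. Several ideas come from earlier work. Return times to a given size were used for growth-fragmentation equations by Bertoin and Watson \cite{BW}. The role of singular convolution powers in renewal theory goes back to Stone \cite{Stone}; see Sgibnev \cite{Sg} for systems and Banach algebra methods. Lemma \ref{Lemma:Char} rests on \v{S}re\u{\i}der's generalized characters \cite{Sr}. The definition of $s_\infty$ imitates Persson's formula \cite{Pe}, and Theorem \ref{Thm:Pole} is an analogue of Rothblum's index theorem for matrices \cite{Ro}.

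\section{Models with arbitrary recruitment}\label{Sec:General}

\subsection{Framework and hypotheses}

Let $0<m\le\infty$ and $I=(0,m)$. Throughout this section we assume:
\begin{enumerate}
\item $\gamma_1,\gamma_2$ are positive and locally Lipschitz on $I$, and $\mu,c_1,c_2\ge0$ are Borel and locally bounded on $I$;
\item $(Ku)(s)ds=\int_Ik(y,ds)u(y)dy$, where $k$ is a nonnegative kernel such that $k(\cdot,Z)=0$ a.e.\ for each Lebesgue null set $Z$;
\item there are a positive locally Lipschitz weight $w$ and a constant $\omega\ge0$ with
\[
\gamma_1w'-\mu w+\int_Iw(s)k(\cdot,ds)\le\omega w,\qquad\gamma_2w'\le\omega w\qquad\text{a.e.}
\]
\end{enumerate}
The state space is $\X=L^1(I,w\,ds)^2$.

By the \emph{standard case} we mean that $w=1$, $\mu,c_1,c_2\in L^\infty(I)$, $\gamma_i\in W^{1,\infty}(I)$, $\inf\gamma_i>0$, and $K$ is any bounded positive operator on $L^1(I)$. By disintegration such an operator has a kernel with $k(y,I)\le\|K\|$, so the three hypotheses hold. The standard case contains the whole setting of \cite{MR}.

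Let $E=I\times\{1,2\}$, fix $s_0\in I$ and set
\[
\tau(s,i)=\int_{s_0}^s\frac{dr}{\gamma_i(r)}.
\]
We regard $E$ as a disjoint union of two open intervals, with coordinate $\tau$ and Lebesgue measure $dx=ds/\gamma_i(s)$. The formula $v(s,i)=w(s)\gamma_i(s)u_i(s)$ identifies $\X$ isometrically with $L^1(E)$ and turns \eqref{Eq:Model} into
\[
\partial_tv+\partial_xv+qv=Pv,\qquad(Pv)(z)dz=\int_Ev(y)p(y,dz)dy.
\]
Here $q(\cdot,1)=\mu+c_1-\gamma_1w'/w$, $q(\cdot,2)=c_2-\gamma_2w'/w$, and
\[
p((y,1),\cdot)=\frac{w(s)}{w(y)}k(y,ds)\otimes\delta_1+c_1(y)\delta_{(y,2)},\qquad p((y,2),\cdot)=c_2(y)\delta_{(y,1)}.
\]
After a modification on a null set, $q$ is locally bounded and
\begin{equation}\label{Eq:Sub}
p(x,E)\le q(x)+\omega,\qquad\forall x\in E.
\end{equation}

A \emph{jump} is a pair $(y,z)\in E\times E$, and its \emph{lag} is $\Delta(y,z)=\tau(y)-\tau(z)$. The set of jumps carries the $\sigma$-finite measure
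\[
J(dy,dz)=dy\,p(y,dz),
\]
whose two marginals vanish on Lebesgue null sets. We write $J^n$ for its $n$-fold product and $\Delta_n(e_1,\dots,e_n)=\sum_j\Delta(e_j)$.

\begin{definition}
A Borel set $\Gamma\subset E\times E$ is \emph{thin} if there is a Lebesgue null set $Z\subset\R$ such that, for each $n\ge1$, we have $\Delta_n\in Z$ $J^n$-a.e.\ on $\Gamma^n$.
\end{definition}

Equivalently, let $J_0$ be a finite measure equivalent to $J$. Then $\Gamma$ is thin if and only if all convolution powers of the image measure $\Delta_*(\one_\Gamma J_0)$ are singular.

\subsection{Semigroup generation}

Write $x<z$ if $x$ and $z$ have the same phase and $\tau(x)<\tau(z)$. A \emph{path} from $x$ to $z$ is a sequence of $n\ge0$ jumps $e_j=(y_j,z_j)$ such that $z_j<y_{j+1}$ for $0\le j\le n$, where $z_0=x$ and $y_{n+1}=z$. The $n+1$ open intervals from $z_j$ to $y_{j+1}$ are its \emph{legs}. Its \emph{weight} is $\exp(-\sum_j\int_{z_j}^{y_{j+1}}q)$. Its \emph{duration} is the total length of the legs, namely
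\begin{equation}\label{Eq:Duration}
\tau(z)-\tau(x)+\Delta_n(e_1,\dots,e_n).
\end{equation}
The \emph{mass} of a set of paths is the integral of the weight against $J^n$, summed over $n$. Let $T_t(x,B)$ be the mass of the paths of duration $t>0$ from $x$ to a point of $B$.

The sum over $n$ defining $T_t$ is the Dyson--Phillips series of the perturbation $P$. By \eqref{Eq:Sub} and the Kato--Voigt theorem (see \cite{Vo,TK}), the formula $T(t)f=\int_Ef(x)T_t(x,\cdot)dx$ defines a positive $C_0$-semigroup on $L^1(E)$ with $\|T(t)\|\le e^{\omega t}$. This is the minimal semigroup of \eqref{Eq:Model}, and $\A$ denotes its generator. In the standard case $P$ is bounded and $\A$ is the usual generator, as in \cite{MR}.

Note that $e^{-\omega t}T_t$ is the transition function of a Markov process. This process moves at unit speed and jumps according to $p$. It is killed at rate $q+\omega-p(\cdot,E)$, at the right ends of $E$, and when its jumps accumulate.

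Let $U(x,z)$ be the measure on $(0,\infty)$ which assigns to a set of times the mass of the paths from $x$ to $z$ with duration in that set. Put
\[
G_\lambda(x,z)=\int_0^\infty e^{-\lambda t}U(x,z)(dt).
\]
By \eqref{Eq:Duration}, $T_t(x,dz)dt=U(x,z)(dt)dz$. For a positive semigroup on $L^1$, the type equals the spectral bound, and the latter lies in the spectrum when it is finite \cite[Section VI.1]{EN}. Hence $G_\lambda$ is the kernel of $(\lambda-\A)^{-1}$ for $\Re\lambda>s(\A)$.

We use two kinds of submodels, both of which satisfy \eqref{Eq:Sub}.
\begin{itemize}
\item Let $D\subset E$ be open with finitely many components. Keeping only the paths whose legs lie in $D$, we obtain a semigroup $T^D(t)$ on $L^1(D)$, with generator $\A_D$. The quantities $U^D(x,z)$, $G^D_\lambda(x,z)$ and the measure $T_t^D(x,\cdot)$ on $D$ make sense for all $x,z\in E$.
\item Let $\Gamma\subset E\times E$ be Borel. Replacing $J$ by $\one_\Gamma J$ and keeping $q$, we obtain a semigroup $T^\Gamma(t)$ with generator $\A^\Gamma$.
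\end{itemize}
Removing paths cannot increase the spectral bound. The next lemma applies equally with $\one_\Gamma J$ in place of $J$. Boundaries are taken in $E$.

\begin{lemma}\label{Lemma:Green}
Let $D$ be as above and $\lambda\in\R$.
\begin{enumerate}
\item We have $T_t^D(x,D)\le\|T^D(t)\|$ for all $x\in E$. Moreover, $s(\A_D)<\lambda$ if and only if $\int_DG^D_\lambda(\cdot,z)dz$ is essentially bounded on $D$. In that case this function is at most $\|(\lambda-\A_D)^{-1}\|$ everywhere on $E$.
\item If $s(\A_D)<\lambda$, then
\[
\sup_{x\in E}\Big(\sum_{a\in\partial D}G^D_\lambda(x,a)+\int_DG^D_\lambda(x,y)p(y,E\setminus D)dy\Big)<\infty.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A sequence of jumps counted in $T_t^D(x,D)$ is also counted in $T_t^D(x',D)$ for $x'>x$ close to $x$, and its weight converges as $x'\downarrow x$. By Fatou's lemma, $T_t^D(x,D)\le\liminf_{x'\downarrow x}T_t^D(x',D)$, and the same holds after integration against $e^{-\lambda t}dt$. So the two bounds, which hold a.e., hold everywhere. The equivalence is the Datko--Pazy theorem \cite[Theorem V.1.8]{EN}: a $C_0$-semigroup has negative type if and only if all its orbits are integrable.

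(2) We may assume that $x$ is in $D$ or is the left end of one of its components, since otherwise the expression vanishes. Let $\zeta$ be the first positive time at which the Markov process is in $E\setminus D$, with $\zeta=\infty$ if there is none. The expression equals $\mathbb E_x[e^{(\omega-\lambda)\zeta};\zeta<\infty]$. Since $\mathbb P_x(n<\zeta<\infty)\le e^{-\omega n}\|T^D(n)\|$, it is at most $e^{|\omega-\lambda|}\sum_{n\ge0}e^{-\lambda n}\|T^D(n)\|<\infty$.
\end{proof}

\begin{definition}
A finite union of intervals $F\subset E$ is \emph{admissible} if it is closed in $E$, has finite length, and $q$ is bounded on $F$. With the convention $s(\A_\emptyset)=-\infty$, we set
\[
s_\infty=\inf\{s(\A_{E\setminus F}):F\text{ admissible}\}\le s(\A).
\]
\end{definition}

\subsection{On irreducible blocks}

Define
\[
O=\Big\{\varepsilon\in I:\int_\varepsilon^mk(y,(0,\varepsilon))dy>0\Big\}.
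\]
If $\varepsilon\in O$, then for some $\eta>0$ the births from sizes above $\varepsilon+\eta$ to sizes below $\varepsilon-\eta$ have positive measure. In particular $O$ is open. For each component $(l_1,m_1)$ of $O$, put
\begin{align*}
l_2&=\operatorname{ess\,inf}\{s\in(l_1,m_1):c_1(s)>0\},\\
m_2&=\operatorname{ess\,sup}\{s\in(l_1,m_1):c_2(s)>0\}.
\end{align*}
The interval $(l_2,m_2)$ is empty if $l_2\ge m_2$ or if one of these two sets is null.

\begin{definition}
The \emph{block} associated with $(l_1,m_1)$ is
\[
C=\big((l_1,m_1)\times\{1\}\big)\cup\big((l_2,m_2)\times\{2\}\big).
\]
It is \emph{dominant} if $s(\A_C)=s(\A)$, and \emph{thin} if $C\times C$ is thin. It is \emph{arithmetic} if there are $h>0$ and $\vartheta_1,\vartheta_2\in\R$ such that $J$-almost every jump in $C\times C$ from phase $i$ to phase $j$ has its lag in $\vartheta_j-\vartheta_i+h\Z$.
\end{definition}

An arithmetic block is thin. For integral kernels, the three irreducibility conditions of \cite{MR} say exactly that $E$ is a block.

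Write $x\lto z$ if $U(x,z)\ne0$. Concatenation of paths shows that this relation is transitive.

\begin{lemma}\label{Lemma:Blocks}
We have $x\lto z\lto x$ if and only if $x$ and $z$ lie in the same block $C$. In that case $U(x,z)=U^C(x,z)$.
\end{lemma}

\begin{proof}
Let $\varepsilon\in O$ and let $\eta$ be as above. Any active state with size in $(\varepsilon-\eta,\varepsilon+\eta)$ leads to any other, and to itself, with one birth. By connectedness, all active states of a block communicate. A resting state of size $s\in(l_2,m_2)$ is reached from them by a change of phase in $(l_1,s)$, and leads back to them by one in $(s,m_1)$.

Conversely, let $x\lto z\lto x$. If $\varepsilon\in I\setminus O$, almost every path which reaches a size $\ge\varepsilon$ stays above $\varepsilon$ afterwards. Hence the sizes of $x$ and $z$ lie in one component $(l_1,m_1)$ of $O$, and almost every path between two sizes of this component stays in it.

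Suppose that $x$ is resting, of size $s$. Almost every path from $x$ to $x$ has as its first jump a transition $2\to1$ in $(s,m_1)$, and as its last jump a transition $1\to2$ in $(l_1,s)$. Thus $l_2<s<m_2$. So $x\in C$, and likewise $z\in C$.

Finally, on almost every path from $x$ to $z$, each resting leg starts at $x$ or at a size $\ge l_2$, and ends at $z$ or at a size $\le m_2$. So all the legs lie in $C$.
\end{proof}

\subsection{On the spectral bound}

We start by showing that finitely many points suffice to stop all growth faster than $s_\infty$.

\begin{lemma}\label{Lemma:Gates}
For each real $\kappa>s_\infty$ there is a nonempty finite set $S\subset E$ with $s(\A_{E\setminus S})<\kappa$.
\end{lemma}

\begin{proof}
Choose a nonempty admissible $F$ such that $D=E\setminus F$ satisfies $s(\A_D)<\kappa$. Let $0<\varepsilon\le1$. Choose a nonempty finite set $S$ with $\partial F\subset S\subset F$ which cuts $F$ into intervals of length at most $\varepsilon$. A leg avoiding $S$ lies either in $D$ or in one of these intervals.

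Let $g_N(x)$ be the contribution to $\int G_\kappa^{E\setminus S}(x,z)dz$ of the paths with fewer than $N$ jumps. Put $\alpha_N=\sup_{F\setminus S}g_N$ and $\alpha'_N=\sup_Dg_N$, so that $\alpha_0=\alpha_0'=0$. Cut a path issued from $D$ at its first jump into $F$, and use Lemma \ref{Lemma:Green}. Cut a path issued from $F\setminus S$ at its first jump, and use that $q$ and $p(\cdot,E)$ are bounded on $F$. Since jumps into $S$ are negligible, we obtain
\[
\alpha'_{N+1}\le L_1(1+\alpha_N),\qquad\alpha_{N+1}\le L_2\varepsilon\,(1+\max\{\alpha_N,\alpha_N'\}),
\]
with $L_1,L_2\ge1$ independent of $N$ and $\varepsilon$. If $L_2\varepsilon(1+2L_1)\le1$, then $\alpha_N\le1$ and $\alpha_N'\le2L_1$ for all $N$, by induction. Lemma \ref{Lemma:Green}(1) concludes.
\end{proof}

Let $\kappa\in\R$ and let $S$ be any nonempty finite set with $s(\A_{E\setminus S})<\kappa$. We mark with a tilde the objects associated with $E\setminus S$. By Lemma \ref{Lemma:Green}, there is $L$ such that for $x\in E$, $a\in S$ and $t>0$,
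\begin{equation}\label{Eq:Bounds}
\tilde T_t(x,E\setminus S)\le Le^{\kappa t},\qquad\tilde G_\kappa(x,a)\le L,\qquad\int\tilde G_\kappa(x,z)dz\le L.
\end{equation}
Define matrices indexed by $S$:
\[
Q_{ab}=\tilde U(a,b),\qquad V=\sum_{n\ge0}Q^{*n},\qquad M_{ab}(\lambda)=\tilde G_\lambda(a,b)\quad(\Re\lambda\ge\kappa).
\]
Since $M(\lambda)\to0$ as $\lambda\to+\infty$, the measures $V_{ab}$ are locally finite.

Cut each path wherever one of its legs crosses $S$. Weights multiply and durations add. Therefore $U(a,b)=\sum_{n\ge1}(Q^{*n})_{ab}$ for $a,b\in S$, and
\begin{align}
T_t(x,\cdot)&=\tilde T_t(x,\cdot)+\sum_{a,b\in S}\int_{[0,t)}\big(\tilde U(x,a)*V_{ab}\big)(dr)\,\tilde T_{t-r}(b,\cdot)\quad\text{on }E\setminus S,\label{Eq:CutT}\\
G_\lambda(x,z)&=\tilde G_\lambda(x,z)+\sum_{n\ge0}\sum_{a,b\in S}\tilde G_\lambda(x,a)\,(M(\lambda)^n)_{ab}\,\tilde G_\lambda(b,z).\label{Eq:CutG}
\end{align}
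For real $\lambda\ge\kappa$ the last identity holds in $[0,\infty]$. For $x=a\in S$ it reads
\begin{equation}\label{Eq:CutA}
G_\lambda(a,z)=\sum_{n\ge0}\sum_{b\in S}(M(\lambda)^n)_{ab}\,\tilde G_\lambda(b,z).
\end{equation}
Let $M^\Gamma(\lambda)$ be the matrix built in the same way from $\A^\Gamma$. For a block $C$ meeting $S$, let $M_C(\lambda)$ be the principal submatrix of $M(\lambda)$ indexed by $S\cap C$. We write $r_\sigma$ for the spectral radius.

\begin{lemma}\label{Lemma:Matrix}
For real $\lambda\ge\kappa$, we have $s(\A)<\lambda$ if and only if $r_\sigma(M(\lambda))<1$. The same holds for the pairs $(\A^\Gamma,M^\Gamma)$ and $(\A_C,M_C)$.
\end{lemma}

\begin{proof}
If $r_\sigma(M(\lambda))<1$, then $\int G_\lambda(\cdot,z)dz$ is bounded by \eqref{Eq:Bounds} and \eqref{Eq:CutG}, so $s(\A)<\lambda$. If $s(\A)<\lambda$, then $\int G_\lambda(a,z)dz<\infty$ for all $a\in S$. Since $\int\tilde G_\lambda(b,z)dz>0$, \eqref{Eq:CutA} shows that $\sum_nM(\lambda)^n$ converges.

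The same argument applies to $\A^\Gamma$ with the set $S$, and to $\A_C$ with the set $S\cap C$. In the latter case the matrix is $M_C$ by Lemma \ref{Lemma:Blocks}.
\end{proof}

By Lemma \ref{Lemma:Blocks}, after reordering $S$, the matrix $M(\lambda)$ is block triangular. Its diagonal blocks are $1\times1$ zero matrices and the matrices $M_C(\lambda)$, which are irreducible for real $\lambda$. We use the Perron--Frobenius theory of matrices as in \cite[Chapter 8]{HJ}.

\begin{theorem}\label{Thm:Pole}
Suppose that $s_\infty<\lambda_0:=s(\A)$. Then the number $d$ of dominant blocks satisfies $1\le d<\infty$. Moreover, $\lambda_0$ is a pole of the resolvent of order exactly $d$, with algebraic multiplicity $d$ and geometric multiplicity one.
\end{theorem}

\begin{proof}
Take $\kappa\in(s_\infty,\lambda_0)$ and $S$ as in Lemma \ref{Lemma:Gates}. A block disjoint from $S$ has spectral bound less than $\kappa$. For any other block, $r_C(\lambda)=r_\sigma(M_C(\lambda))$ is a simple eigenvalue with positive left and right eigenvectors. It is thus analytic for $\lambda>\kappa$, and $r_C'<0$ because the nonzero entries of $M_C$ have negative derivatives.

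By Lemma \ref{Lemma:Matrix} and continuity, $\max_Cr_C(\lambda_0)=1$, and $C$ is dominant if and only if $r_C(\lambda_0)=1$. So $1\le d<\infty$, and
\[
\det(1-M(\lambda))=\prod_C\det(1-M_C(\lambda))
\]
has a zero of order exactly $d$ at $\lambda_0$.

By \eqref{Eq:CutG}, for large $\Re\lambda$,
\begin{equation}\label{Eq:Resolvent}
(\lambda-\A)^{-1}f=(\lambda-\tilde\A)^{-1}f+\sum_{a,b}\big\langle f,\tilde G_\lambda(\cdot,a)\big\rangle\,\big((1-M(\lambda))^{-1}\big)_{ab}\,\tilde G_\lambda(b,\cdot).
\end{equation}
The right side is meromorphic on $\Re\lambda>\kappa$, by \eqref{Eq:Bounds}. Hence the spectrum of $\A$ in this half-plane consists of poles of the resolvent, located at zeros of the determinant.

Number the dominant blocks $C_1,\dots,C_d$ by increasing size. Growth in the active phase leads from each one to the next. So the graph of $M$ has a walk visiting them in this order; say it enters $C_j$ at $a_j$ and leaves it from $b_j$. Replace its part inside each $C_j$ by an arbitrary walk from $a_j$ to $b_j$. Summing, we get, as $\lambda\downarrow\lambda_0$,
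\[
\big((1-M(\lambda))^{-1}\big)_{a_1b_d}\ge\delta\prod_{j=1}^d\big((1-M_{C_j}(\lambda))^{-1}\big)_{a_jb_j}\ge\frac{\delta'}{(\lambda-\lambda_0)^d}
\]
with $\delta,\delta'>0$. The second inequality holds because the Perron projection of an irreducible matrix has positive entries. By \eqref{Eq:CutA} and Lemma \ref{Lemma:Green}(1), the pole of $(\lambda-\A)^{-1}$ at $\lambda_0$ has order at least $d$.

In the local Smith form of $1-M(\lambda)$ at $\lambda_0$, the exponents have sum $d$ and maximum at least $d$. So they are $d,0,\dots,0$. By \eqref{Eq:Resolvent}, up to a holomorphic term, the resolvent equals
\[
(\lambda-\lambda_0)^{-d}\langle\,\cdot\,,\phi(\lambda)\rangle N(\lambda),
\]
with $\phi$ and $N$ holomorphic near $\lambda_0$. Thus the pole has order $d$ and the residue has rank at most $d$. On the range of the residue, $\A-\lambda_0$ is nilpotent of index $d$. It is therefore a single Jordan block of size $d$.
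\end{proof}

\subsection{On the essential type}

Recall that $\omega_{\ess}(\A)=\lim_{t\to\infty}t^{-1}\ln\|T(t)\|_{\ess}$, where $\|\cdot\|_{\ess}$ is the distance to the compact operators. Let $\M(\R)$ be the convolution algebra of finite complex measures. It contains $L^1(\R)$ as a closed ideal. In the quotient, the norm of the class of a measure is the norm of its singular part.

\begin{lemma}\label{Lemma:Char}
Let $\chi$ be a character of $\M(\R)$ which vanishes on $L^1(\R)$. Then there is a thin set $\Gamma$ such that
\[
\big|\chi\big((\Delta_n)_*(gJ^n)\big)\big|\le\int_{\Gamma^n}|g|\,dJ^n,\qquad\forall n\ge1,\quad\forall g\in L^1(J^n).
\]
\end{lemma}

\begin{proof}
The functional $g\mapsto\chi(\Delta_*(gJ))$ on $L^1(J)$ has norm at most one. So it is given by a Borel function $\varphi$ with $|\varphi|\le1$. Since $\chi$ is multiplicative,
\begin{equation}\label{Eq:Char}
\chi\big((\Delta_n)_*(gJ^n)\big)=\int g\,\varphi^{\otimes n}\,dJ^n
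\end{equation}
for $g=g_1\otimes\dots\otimes g_n$, and by density for all $g\in L^1(J^n)$. The inequality follows with $\Gamma=\{\varphi\ne0\}$.

It remains to show that $\Gamma$ is thin. Fix a positive $\rho\in L^1(J)$ and let $\nu=\Delta_*(\rho J)$. Let $Z$ be a null set carrying the singular parts of all the $\nu^{*n}$. Take $g=\one_{\{\Delta_n\notin Z\}}(\rho\overline\varphi)^{\otimes n}$. The measure $(\Delta_n)_*(gJ^n)$ is dominated by $\one_{\R\setminus Z}\,\nu^{*n}$, so it belongs to $L^1(\R)$. Then \eqref{Eq:Char} gives
\[
0=\int_{\{\Delta_n\notin Z\}}(\rho|\varphi|^2)^{\otimes n}\,dJ^n,
\]
that is, $\Delta_n\in Z$ a.e.\ on $\Gamma^n$.
\end{proof}

We can now prove our first main result.

\begin{theorem}\label{Thm:Ess}
We have
\[
\omega_{\ess}(\A)=\max\Big\{s_\infty,\ \sup_{\Gamma\text{ thin}}s(\A^\Gamma)\Big\}.
\]
If $\omega_{\ess}(\A)>s_\infty$, then the supremum is attained.
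\end{theorem}

\begin{proof}
In the first two steps, $t>0$ is fixed and $H$ is any compact operator on $L^1(E)$.

Step 1: $\omega_{\ess}(\A)\ge s_\infty$. Let $F_n$ be compact admissible sets increasing to $E$, and let $D_n=E\setminus F_n$. Then
\[
e^{ts_\infty}\le\|T^{D_n}(t)\|\le\|\one_{D_n}T(t)\|\le\|T(t)-H\|+\|\one_{D_n}H\|.
\]
The last term tends to $0$ because $H$ is compact. Hence $e^{ts_\infty}\le\|T(t)\|_{\ess}$.

Step 2: $\omega_{\ess}(\A)\ge s(\A^\Gamma)$ for thin $\Gamma$. By inner regularity, we may take the null set in the definition to be an increasing union of compact sets $Z_j$ containing $0$. By \eqref{Eq:Duration}, $T_t^\Gamma(x,\cdot)$ is carried by $\bigcup_j\tau^{-1}(\tau(x)+t-Z_j)$. Let $\alpha<\|T^\Gamma(t)\|$. For some $j$, the set
\[
W=\big\{x:T_t^\Gamma\big(x,\tau^{-1}(\tau(x)+t-Z_j)\big)>\alpha\big\}
\]
has positive measure. Choose intervals $I_n\subset\R$ of length $1/n$ such that $W_n=W\cap\tau^{-1}(I_n)$ has positive measure, and put $B_n=\tau^{-1}(I_n+t-Z_j)$. Testing on $\one_{W_n}$ and using $T(t)\ge T^\Gamma(t)$, we get $\|\one_{B_n}T(t)\|\ge\alpha$.

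Since $Z_j$ is compact and null, the measure of $B_n$ tends to $0$. So $\|\one_{B_n}H\|\to0$, and $\|T(t)-H\|\ge\alpha$. Consequently
\[
\|T(t)\|_{\ess}\ge\|T^\Gamma(t)\|\ge e^{ts(\A^\Gamma)}.
\]

Step 3: an upper bound. From now on we may suppose that $\lambda_e:=\omega_{\ess}(\A)>s_\infty$. Take $\kappa\in(s_\infty,\lambda_e)$ and $S$ as in Lemma \ref{Lemma:Gates}. For $\lambda\ge\kappa$, the matrix $Q^\lambda=e^{-\lambda r}Q(dr)$ has its entries in $\M(\R)$ and is norm continuous in $\lambda$. Let $\varrho(\lambda)$ be its spectral radius in the Banach algebra of matrices over $\M(\R)/L^1(\R)$. We claim that
\begin{equation}\label{Eq:Claim}
\varrho(\lambda)<1\quad\Longrightarrow\quad\lambda_e\le\lambda.
\end{equation}

Split $V=V^{ac}+V^{s}$ into its absolutely continuous and singular parts. If $\varrho(\lambda)<1$, the singular parts of the $(Q^\lambda)^{*n}$ have summable norms. Therefore
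\begin{equation}\label{Eq:Vs}
\int e^{-\lambda r}V^s_{ab}(dr)<\infty,\qquad\forall a,b\in S.
\end{equation}
For $f\in L^1(E)$ let $\nu_{f,a}=\int f(x)\tilde U(x,a)dx$. By \eqref{Eq:Bounds}, $\int e^{-\lambda r}|\nu_{f,a}|(dr)\le L\|f\|$. Define
\[
H_tf=\sum_{a,b}\int_0^t(\nu_{f,a}*V^{ac}_{ab})(r)\,\tilde T_{t-r}(b,\cdot)\,dr.
\]
For $f\ge0$ we have $0\le H_tf\le T(t)f$ by \eqref{Eq:CutT}. So $H_t$ takes its values in $L^1(E)$.

The map $f\mapsto\nu_{f,a}*V^{ac}_{ab}$ is compact from $L^1(E)$ to $L^1(0,t)$. Indeed, the translates of $V^{ac}_{ab}$ by $r\in[0,t]$ form a compact subset of $L^1(0,t)$, and the image of the unit ball lies in a multiple of its closed absolutely convex hull. The map $g\mapsto\int_0^tg(r)\tilde T_{t-r}(b,\cdot)dr$ is bounded from $L^1(0,t)$ to the finite measures on $E$. Hence $H_t$ is compact.

The difference $T(t)-H_t$ is given by \eqref{Eq:CutT} with $V^s$ in place of $V$. By \eqref{Eq:Bounds} and \eqref{Eq:Vs}, its norm is $O(e^{\lambda t})$. This proves \eqref{Eq:Claim}.

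Step 4: construction of $\Gamma$. By \eqref{Eq:Claim}, $\varrho\ge1$ on $[\kappa,\lambda_e)$. The spectral radius is upper semicontinuous, so $\varrho(\lambda_e)\ge1$. A matrix over a commutative unital Banach algebra is invertible if and only if no character annihilates its determinant. Hence there is a character $\chi$ of $\M(\R)$, vanishing on $L^1(\R)$, such that the scalar matrix $(\chi(Q^{\lambda_e}_{ab}))$ has spectral radius at least one. Let $\Gamma$ be the thin set given by Lemma \ref{Lemma:Char}.

By \eqref{Eq:Duration}, we have the norm convergent expansion
\[
Q^{\lambda_e}_{ab}=\delta_{\tau(b)-\tau(a)}*\sum_{n\ge0}(\Delta_n)_*(g_nJ^n).
\]
Here $g_n$ is the weight times $e^{-\lambda_e\cdot\text{duration}}$ on the paths from $a$ to $b$ with $n$ jumps whose legs avoid $S$, and is zero elsewhere. Lemma \ref{Lemma:Char} gives $|\chi(Q^{\lambda_e}_{ab})|\le M^\Gamma_{ab}(\lambda_e)$. Thus $r_\sigma(M^\Gamma(\lambda_e))\ge1$, and $s(\A^\Gamma)\ge\lambda_e$ by Lemma \ref{Lemma:Matrix}. Together with Step 2, this ends the proof.
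\end{proof}

\begin{corollary}\label{Cor:Integral}
We always have $s(\B)\le s_\infty$. If $k(y,ds)=\beta(s,y)ds$, then $\omega_{\ess}(\A)=s_\infty$.
\end{corollary}

\begin{proof}
We have $\B=\A^{\Gamma_0}$, where $\Gamma_0$ is the set of changes of phase. Along almost every path without births the size increases. So $M^{\Gamma_0}(\kappa)$ is nilpotent, and $s(\B)<\kappa$ for every $\kappa>s_\infty$ by Lemmas \ref{Lemma:Gates} and \ref{Lemma:Matrix}.

If $k$ has a density, the births whose lag lies in a given null set are $J$-negligible, by Fubini's theorem. Hence every thin set $\Gamma$ is contained in $\Gamma_0$ up to a $J$-null set, and $s(\A^\Gamma)\le s(\B)$.
\end{proof}

\begin{remark}
Suppose that $\Delta_*J_0$ has no singular continuous part, and let $\Gamma_{at}$ be the set of jumps whose lag is one of its atoms. Then $\Gamma_{at}$ is thin and contains every thin set up to a null set. Thus $\omega_{\ess}(\A)=\max\{s_\infty,s(\A^{\Gamma_{at}})\}$.
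\end{remark}

\subsection{On asynchronous exponential growth}

We say that the semigroup has \emph{asynchronous exponential growth} if, for some $\lambda\in\R$, $e^{-\lambda t}T(t)$ converges in operator norm to a nonzero projection of finite rank. We first describe the peripheral spectrum.

\begin{lemma}\label{Lemma:Periph}
Suppose that $s_\infty<\lambda_0=s(\A)$. Then $\A$ has a spectral value $\lambda_0+i\xi$ with $\xi\in\R\setminus\{0\}$ if and only if some dominant block is arithmetic. Any such value is an eigenvalue.
\end{lemma}

\begin{proof}
We keep the notation of the proof of Theorem \ref{Thm:Pole}. By \eqref{Eq:Resolvent}, such a value is a pole, hence an eigenvalue, and $1$ is an eigenvalue of some $M_C(\lambda_0+i\xi)$. Since $|M_C(\lambda_0+i\xi)|\le M_C(\lambda_0)$ entrywise, $C$ is dominant. Wielandt's theorem \cite[Theorem 8.4.5]{HJ} then gives unimodular numbers $\zeta_a$ with
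\[
M_{ab}(\lambda_0+i\xi)=\zeta_a\overline{\zeta_b}\,M_{ab}(\lambda_0),\qquad\forall a,b\in S\cap C.
\]
So $e^{-i\xi t}=\zeta_a\overline{\zeta_b}$ for $Q_{ab}$-a.e.\ $t$. Fix $a\in S\cap C$ and put $h=2\pi/|\xi|$. It follows that almost every path from $a$ to $a$ has its duration in $h\Z$.

Let $x\in C$. Concatenating paths and using Fubini's theorem, we find $\psi(x)\in\R/h\Z$ such that, modulo $h$, almost every path from $a$ to $x$ has duration $\psi(x)$ and almost every path from $x$ to $a$ has duration $-\psi(x)$. Extending the last leg shows that $\psi-\tau$ equals a constant $\vartheta_j$ on phase $j$ of $C$. Now join a path from $a$ to $y$, a jump $(y,z)$, and a path from $z$ to $a$. This gives $\psi(y)=\psi(z)$ for $J$-a.e.\ $(y,z)\in C\times C$. So $C$ is arithmetic.

Conversely, let $C$ be dominant and arithmetic, and let $\xi=2\pi/h$. For $x,z\in C$, the measure $U(x,z)$ is carried by one coset of $h\Z$, by \eqref{Eq:Duration} and Lemma \ref{Lemma:Blocks}. Thus $|G_{\lambda+i\xi}|=G^C_\lambda$ on $C\times C$ for $\lambda>\lambda_0$, and
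\[
\|(\lambda+i\xi-\A)^{-1}\|\ge\|(\lambda-\A_C)^{-1}\|\to\infty\quad\text{as }\lambda\downarrow\lambda_0.
\]
Hence $\lambda_0+i\xi\in\sigma(\A)$.
\end{proof}

Here is our second main result.

\begin{theorem}\label{Thm:Gap}
Let $\lambda_0=s(\A)$ and let $d$ be the number of dominant blocks.
\begin{enumerate}
\item The semigroup has a spectral gap if and only if $s_\infty<\lambda_0$ and no dominant block is thin. In that case there is $\delta>0$ such that, in operator norm,
\begin{equation}\label{Eq:Expansion}
e^{-\lambda_0t}T(t)=\sum_{j=0}^{d-1}\frac{t^j}{j!}(\A-\lambda_0)^jP_0+O(e^{-\delta t}).
\end{equation}
Here the spectral projection $P_0$ has rank $d$, and $(\A-\lambda_0)^{d-1}P_0$ has rank one.
\item The semigroup has asynchronous exponential growth if and only if $s_\infty<\lambda_0$, there is exactly one dominant block, and this block is not thin. The limit then has rank one.
\end{enumerate}
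\end{theorem}

\begin{proof}
(1) If $s_\infty=\lambda_0$, there is no gap by Theorem \ref{Thm:Ess}. If a dominant block $C$ is thin, the same theorem gives $\omega_{\ess}(\A)\ge s(\A^{C\times C})\ge s(\A_C)=\lambda_0$.

Conversely, suppose that $s_\infty<\lambda_0=\omega_{\ess}(\A)$. We must find a thin dominant block. Theorem \ref{Thm:Ess} provides a thin set $\Gamma$ with $s(\A^\Gamma)=\lambda_0$. With $\kappa$ and $S$ as in the proof of Theorem \ref{Thm:Pole}, we have $r_\sigma(M^\Gamma(\lambda_0))\ge1$ and $0\le M^\Gamma(\lambda_0)\le M(\lambda_0)$. By the block triangular form, there is a block $C$ whose principal submatrices satisfy
\[
1\le r_\sigma(M^\Gamma_C(\lambda_0))\le r_\sigma(M_C(\lambda_0))\le1.
\]
So $C$ is dominant. Lowering any entry of an irreducible nonnegative matrix lowers its spectral radius, so $M_C^\Gamma(\lambda_0)=M_C(\lambda_0)$. Hence, for $a\in S\cap C$, almost every path from $a$ to $a$ has all its jumps in $\Gamma$.

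For all $y,z\in C$ we have $a\lto y$ and $z\lto a$. If $J((C\times C)\setminus\Gamma)$ were positive, Fubini's theorem would give a positive mass of paths from $a$ to $a$ with a jump outside $\Gamma$. Therefore $C\times C\subset\Gamma$ up to a null set, and $C$ is thin.

Suppose now that there is a gap. Then $T(t)$ is the sum of the contributions of the finitely many spectral values on $\Re\lambda=\lambda_0$ and of a remainder $O(e^{(\lambda_0-\delta)t})$ \cite[Theorem V.3.1]{EN}. Arithmetic blocks are thin, so by Lemma \ref{Lemma:Periph} the only such value is $\lambda_0$. Theorem \ref{Thm:Pole} gives \eqref{Eq:Expansion} and the ranks.

(2) The conditions are sufficient by \eqref{Eq:Expansion}. Conversely, suppose that $e^{-\lambda t}T(t)$ converges in norm to a nonzero operator of finite rank. Then $\lambda=\lambda_0$ and $\|e^{-\lambda_0t}T(t)\|_{\ess}<1$ for large $t$. So there is a gap, and \eqref{Eq:Expansion} forces $d=1$.
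\end{proof}

The following tests are easy to apply.

\begin{lemma}\label{Lemma:Tests}
A block is not thin if one of the following holds:
\begin{enumerate}
\item $k(y,ds)\ge\beta(s,y)ds$, where $\beta\ge0$ is not a.e.\ zero on $(l_1,m_1)^2$;
\item $k(y,\cdot)\ge b(y)\delta_{y/2}$, where $b\ge0$ and $b(y)(\gamma_1(y)-2\gamma_1(y/2))$ is not a.e.\ zero on $(2l_1,m_1)$;
\item $(c_1+c_2)(\gamma_1-\gamma_2)$ is not a.e.\ zero on $(l_2,m_2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to find a set of jumps of positive measure in the block whose lags have an absolutely continuous distribution. In case (1) this follows from Fubini's theorem. For the other cases, recall that a $C^1$ function $f$ maps Lebesgue measure on $\{f'\ne0\}$ to an absolutely continuous measure. The lag of a mitosis at size $y$ has derivative $1/\gamma_1(y)-1/(2\gamma_1(y/2))$. The lag of a change of phase at size $s$ has derivative $\pm(1/\gamma_1(s)-1/\gamma_2(s))$.
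\end{proof}

\subsection{Time asymptotics in absence of a spectral gap}

\begin{theorem}\label{Thm:Strong}
Suppose that $s_\infty<\lambda_0=s(\A)$. Then $e^{-\lambda_0t}T(t)$ converges strongly if and only if there is exactly one dominant block and it is not arithmetic. The limit is then a projection of rank one.
\end{theorem}

\begin{proof}
Strong convergence excludes a nontrivial Jordan block at $\lambda_0$ and any other eigenvalue on $\Re\lambda=\lambda_0$. So the conditions are necessary, by Theorem \ref{Thm:Pole} and Lemma \ref{Lemma:Periph}.

Conversely, assume them. We first show that $e^{-\lambda_0t}T(t)$ is bounded. Take $\kappa$ and $S$ as before, and let $o\in S$ lie in the dominant block. Expand $V_{ab}$ as a sum over walks in $S$, and let $V'_{ab}$ be the sum over the walks with no interior vertex equal to $o$. Then
\[
V_{ab}\le V'_{ab}+V'_{ao}*V_{oo}*V'_{ob}.
\]
Since $d=1$, deleting the row and column $o$ from $M(\lambda_0)$ leaves a matrix of spectral radius less than one. So the measures $e^{-\lambda_0r}V'_{ab}(dr)$ are finite.

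Next, $V_{oo}=\sum_n\nu^{*n}$, where $\nu$ is the sum over the walks of first return to $o$. For $\lambda>\lambda_0$ the Laplace transform of $V_{oo}$ is finite, so $\int e^{-\lambda r}\nu(dr)<1$. Thus $e^{-\lambda_0r}\nu(dr)$ is a subprobability on $(0,\infty)$. Its renewal measure $e^{-\lambda_0r}V_{oo}(dr)$ has uniformly bounded mass on intervals of length one \cite[Section XI.1]{Fe}. The same then holds for $e^{-\lambda_0r}(\tilde U(x,a)*V_{ab})(dr)$, uniformly in $x$. Since $\kappa<\lambda_0$, boundedness follows from \eqref{Eq:Bounds} and \eqref{Eq:CutT}.

By Theorem \ref{Thm:Pole}, the spectral projection $P_0$ at $\lambda_0$ has rank one. By Lemma \ref{Lemma:Periph}, the part of $\A-\lambda_0$ in $\ker P_0$ has no spectrum on $i\R$. A bounded $C_0$-semigroup whose generator has no spectrum on $i\R$ tends strongly to zero, by the Arendt--Batty--Lyubich--V\~u theorem \cite[Theorem V.2.21]{EN}. Hence $e^{-\lambda_0t}T(t)\to P_0$ strongly.
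\end{proof}

\begin{remark}
All the proofs of this section remain valid if the resting phase is deleted from $E$. The results therefore also hold for one-phase growth-fragmentation equations under our three hypotheses.
\end{remark}

\section{Models with bounded sizes}

In this section we are in the standard case with $m<\infty$. Then $E$ itself is admissible, so $s_\infty=-\infty$.

\begin{theorem}\label{Thm:Bounded}
Let $K$ be any bounded positive operator on $L^1(0,m)$.
\begin{enumerate}
\item We have $s(\A)>-\infty$ if and only if $O\ne\emptyset$.
\item If $K$ is an integral operator, then $\omega_{\ess}(\A)=-\infty$. There is a spectral gap if and only if \eqref{Eq:MR} holds. There is asynchronous exponential growth if and only if there is exactly one dominant block.
\item Suppose that there is exactly one dominant block $C$. Then $e^{-s(\A)t}T(t)$ converges exponentially fast in operator norm if $C$ is not thin. It converges strongly but not in norm if $C$ is thin and not arithmetic. It does not converge strongly if $C$ is arithmetic.
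\item If $E$ is a block and $(c_1+c_2)(\gamma_1-\gamma_2)$ is not a.e.\ zero, then the semigroup has asynchronous exponential growth.
\end{enumerate}
\end{theorem}

\begin{proof}
If $s(\A)>-\infty$, there is a block by Theorem \ref{Thm:Pole}. Conversely, let $a$ belong to a block and suppose that $s(\A)=-\infty$. Lemma \ref{Lemma:Matrix} then applies with $S=\{a\}$ and any $\kappa$. It gives $\int e^{-\lambda t}Q_{aa}(dt)<1$ for all $\lambda\in\R$. This is impossible, since $Q_{aa}$ is a nonzero measure on $(0,\infty)$. So (1) holds.

Statement (2) follows from (1), Corollary \ref{Cor:Integral} and Theorem \ref{Thm:Gap}. Statement (3) follows from Theorems \ref{Thm:Gap} and \ref{Thm:Strong}. Statement (4) follows from (3) and Lemma \ref{Lemma:Tests}(3).
\end{proof}

\begin{remark}
The three behaviours in (3) all occur. Let $m=2$, $\gamma_i=c_i=1$, $\mu=0$ and $Ku(s)=\int u(s+r)\nu(dr)$, where $\nu$ is a probability on $(0,2)$ and $u$ is extended by zero. Then $E$ is a block, changes of phase have lag $0$, and the lags of births are distributed as $(2-r)\nu(dr)$. For $\nu=\delta_1$ the block is arithmetic. For $\nu=\frac12(\delta_1+\delta_{\sqrt2})$ it is thin and not arithmetic.

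Now let $\nu_1$ and $\nu_2$ be the laws of $X=\sum_{j\ge1}\epsilon_j4^{-j}$ and of $2X$, where the $\epsilon_j$ are independent and uniform on $\{0,1\}$. Each $\nu_1^{*n}$ is an infinite convolution of discrete measures, so it is either absolutely continuous or singular \cite{JW}. Its Fourier transform takes the same nonzero value at all the points $2\pi4^j$, $j\ge0$, so it is singular. The same is true of $\nu_2^{*n}$ by dilation. Thus neither $\nu_1$ nor $\nu_2$ produces a spectral gap. But $\nu_1*\nu_2$ is the uniform law on $(0,1)$. So the singular measure $\nu=\frac12(\nu_1+\nu_2)$ produces asynchronous exponential growth. This shows that one cannot restrict the definition of a thin set to $n=1$.
\end{remark}

\begin{remark}\label{Rem:Pole}
Let $m=d$ be an integer, $\gamma_i=c_i=1$, $\mu=0$ and
\[
\beta(s,y)=\sum_{j=1}^d\one_{(j-1,j)}(s)\one_{(j-1,j)}(y).
\]
There are $d$ blocks, and they are translates of each other. So all are dominant, and $s(\A)$ is a pole of order $d$. If $d\ge2$ and only the first term of the sum is kept, the semigroup is reducible and the pole is simple.

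More generally, the hypotheses of \cite[Theorem 2.16]{MR} imply that there is a single block $C$, and the invariant subspace $\Y$ considered there is $L^1(C)$. By Theorem \ref{Thm:Pole} we get $s(\A_\Y)=s(\A)$, which was left open in \cite{MR}. By Theorem \ref{Thm:Bounded}, asynchronous exponential growth holds on all of $\X$ and not only on $\Y$.
\end{remark}

\section{Models with unbounded sizes}

We finally consider the standard case with $m=\infty$. Let $\A_R$ be the generator of the model restricted to $(R,\infty)\times\{1,2\}$.

\begin{theorem}\label{Thm:Unbounded}
We have $s_\infty=\lim_{R\to\infty}s(\A_R)$. If $K$ is an integral operator, there is a spectral gap if and only if this limit is less than $s(\A)$. For arbitrary $K$, if
\begin{equation}\label{Eq:Tight}
\lim_{R\to\infty}\|\one_{(R,\infty)}K\|=0,
\end{equation}
then $s_\infty=s(\B)$.
\end{theorem}

\begin{proof}
The sets $(0,R]\times\{1,2\}$ are admissible. Since the $\gamma_i$ are bounded, every admissible set lies in one of them. This gives the first statement, and the second follows from Corollary \ref{Cor:Integral}.

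Assume \eqref{Eq:Tight} and let $\kappa>s(\B)$. The semigroup of $\B$ is bounded by $Le^{\kappa t}$ for some $L$. The semigroup of $\A_R$ is dominated by that of \eqref{Eq:Model} with recruitment $\one_{(R,\infty)}K$. The bounded perturbation theorem gives $s(\A_R)\le\kappa+L\|\one_{(R,\infty)}K\|$. So $s_\infty\le s(\B)$, and Corollary \ref{Cor:Integral} gives the reverse inequality.
\end{proof}

A weakly compact operator satisfies \eqref{Eq:Tight}, so Theorem \ref{Thm:Unbounded} contains the criterion of \cite{MR}. Without \eqref{Eq:Tight}, that criterion can fail.

\begin{remark}\label{Rem:Translation}
Let $\gamma_i=c_i=\mu=1$ and $\beta(s,y)=\one_{\{|s-y|<1\}}$, so that $E$ is a block. Since $\int_0^\infty\beta(s,y)ds\ge\mu$, the total population does not decrease, and $s(\A)\ge0$. By \cite[Theorem 3.8]{MR}, $s(\B)=(\sqrt5-3)/2<0$. But each $\A_R$ is a translate of $\A$, so $s_\infty=s(\A)$. Hence there is no spectral gap, although $s(\B)<s(\A)$.
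\end{remark}

\end{document}
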